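# Generalized multi-view model in any dimension: optimal density estimation under computational constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately a low-rank distribution of $m$ variables can be estimated in total variation within a given computing time. For $m=2$, Chhor, Klopp and Tsybakov showed that a $\beta$-Hölder density that is a sum of $K$ products can be estimated efficiently at the one-dimensional rate, and they asked what happens in higher dimensions. For every fixed $m$ and $K$, we construct an estimator that runs in time $n^{O(\ell)}$ and has $L_1$ risk $(n\ell^{m/2-1})^{-\beta/(2\beta+m/2)}$ up to a logarithmic factor, for $1\le \ell\le n^{1/(2\beta+1)}$. Under the noisy XOR hypothesis, this exponent is optimal for every $K\ge2$ and every such time budget. In polynomial time we also find the optimal dependence on the rank. The rate is $(K/n)^{\beta/(2\beta+m/2)}\wedge n^{-\beta/(2\beta+m)}$, for all $K\ge 2$ if $m$ is even and for $K$ up to a power of $n$ if $m$ is odd. Parallel results hold for probability tensors. The upper bounds are unconditional and require no incoherence, balance or signal strength assumption.

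## 1 Introduction

A $\beta$-Hölder density on $[0,1]^m$ can be estimated from $n$ observations at the $L_1$ rate $n^{-\beta/(2\beta+m)}$, and no faster. Low-rank structure is a popular way to escape this dependence on $m$. The multi-view model [SADX14, VL21] assumes that the density is a mixture of $K$ product densities. Chhor, Klopp and Tsybakov [CKT24] introduced, for $m=2$, the *generalized multi-view model*
$$
f(z)=\sum_{k=1}^K\prod_{j=1}^m f_{kj}(z_j),\qquad f_{kj}\in L_1[0,1]. \tag{1}
$$
Here the factors may be signed and irregular, and only $f$ is required to be smooth. They gave a polynomial-time estimator that attains the one-dimensional rate $n^{-\beta/(2\beta+1)}$ up to logarithms, and they left higher dimensions open.

The question behind this line of work is whether low rank removes the curse of dimensionality for estimators that can be computed. We show that **in polynomial time, low rank divides the dimension by exactly two**. The rate $n^{-\beta/(2\beta+m/2)}$ is attainable over the whole model. Under a standard hardness hypothesis its exponent cannot be improved, even for $K=2$. For Lipschitz densities and fixed $K\ge 2$, the exponents of $1/n$ are as follows.

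| | $m=2$ | $m=3$ | $m=4$ | $m=10$ |
|---|---|---|---|---|
| smoothness only | 1/4 | 1/5 | 1/6 | 1/12 |
| low rank, polynomial time | 1/3 | 2/7 | 1/4 | 1/7 |
| low rank, unlimited time | 1/3 | 1/3 | 1/3 | 1/3 |

We also determine what happens between the last two rows. Computing time $n^{O(\ell)}$ is worth a factor $\ell^{m/2-1}$ in the sample size, until the one-dimensional rate is reached at $\ell=n^{1/(2\beta+1)}$.

As in [CKT24], the continuous problem reduces to a discrete one, which we study first. For a probability tensor of bounded rank on $\{1,\dots,d\}^m$, the optimal risk in time $d^{O(\ell)}$ is $\sqrt{d^{m/2}\ell^{1-m/2}/n}$.

## 2 Motivation

Latent class models and topic models have joint laws of low rank. Tucker and tensor-train models, and the law of $m$ consecutive outputs of a hidden Markov model, have low multilinear rank. Data from these models usually involve more than two variables. They also tend to have very uneven cell probabilities, rare classes and nearly collinear components.

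Spectral guarantees for tensors typically exclude these features, through conditions that are hard to verify from data. Such conditions are natural when the aim is to recover the components. They are not statistically necessary for estimating the distribution. We therefore ask what can be guaranteed when low rank is the only assumption, and we allow it to hold only approximately.

## 3 Summary of contributions and related work

For probability matrices, the rate $\sqrt{Kd/n}$ is attained efficiently up to logarithms in [JO20, CKT24]. Unfolding a tensor into a matrix then gives $\sqrt{Kd^{\lceil m/2\rceil}/n}$. For $m=3$ this requires $d^2$ observations.

Vandermeulen and Ledent [VL21] obtain the rate $n^{-1/3}$, up to logarithms, for mixtures with Lipschitz factors in any dimension. Their estimator is not computationally tractable. Sketching estimators for Tucker and tensor-train densities are analyzed under additional conditions in [PKW24, PYKW24].

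The closest work is by Tang, Chhor, Klopp, Tsybakov and Zhang [TCK+26]. They study mixtures of $K$ discrete product distributions and prove the minimax lower bound $\sqrt{Kd/n}$. Their spectral estimators nearly attain it for fixed $K$. The analysis needs a lower bound on the singular values of the tensor, together with either an oracle rescaling or a balance condition between slices and fibres.

The threshold $d^{m/2}$ is familiar from tensor completion and tensor SVD [BM16, MS18, ZX18]. In particular, Barak and Moitra [BM16] connected sum-of-squares norms, tensor completion and random XOR formulas, for uniform sampling and factors of bounded size. The trade-off in $\ell$ comes from the refutation of such formulas [RRS17, WEM19, GKM22, HKM23, SH26]. Parities and constraint satisfaction problems were used as hard instances of latent variable models in [FOS08, SKLV18].

This paper makes the following contributions.

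- We introduce a convex program that estimates any tensor of low multilinear rank in $\ell_1$, with an error proportional to a much weaker norm of the noise. It yields an estimator for every time budget, which is also stable under misspecification and adversarial contamination (Theorem 2).
- We give a polynomial-time estimator with risk $\sqrt{Kd^{m/2}/n}\,\log n$, for odd $m$ and $K\le\sqrt d$ (Theorem 3). For $m=3$ it needs about $Kd^{3/2}$ observations, whatever the tensor.
- We prove matching conditional lower bounds, including the factor $K$ (Theorem 1). They show that unfolding is optimal in polynomial time for even $m$. They also show that the rate of [TCK+26] cannot be attained efficiently over all mixtures, once $K>2^{m-1}$.
- We derive the optimal rates in model (1) for all $\beta>0$, adaptively in the rank, the smoothness and the support (Theorems 4–6).

## 4 Notation

The order $m\ge2$ is fixed, $d\ge 2$, and $[d]=\{1,\dots,d\}$. A tensor is a real function on $[d]^m$, and $\|\cdot\|_1$ is its entrywise $\ell_1$ norm. Its *rank* is the least number of products $u_1\otimes\dots\otimes u_m$ that sum to it. It has *multilinear rank* at most $K$ if, in each of the $m$ directions, its fibres span a space of dimension at most $K$. The multilinear rank never exceeds the rank.

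For a $d\times d$ matrix $A$, the tensor $A^{[j]}T$ is obtained by applying $A$ to every fibre of $T$ in direction $j$. This does not increase the multilinear rank. We set
$$
\nu(A)=\sum_{a}\max_b|A_{ab}|,\qquad 
\|T\|_\square=\max_{v_j\in[-1,1]^d}\langle T,v_1\otimes\dots\otimes v_m\rangle,\qquad 
D_\ell=\ell\,(d/\ell)^{m/2}.
$$
For a matrix $M$, we write $\|M\|$ and $\|M\|_F$ for the operator and Frobenius norms, and $[M]_K$ for its SVD truncated at rank $K$. The indicator vector of a point $a$ is $\delta_a$.

Let $\mathcal N(T)=T_+/\|T_+\|_1$, or the uniform distribution if $T_+=0$. For every probability tensor $P$, the triangle inequality gives
$$
\|\mathcal N(T)-P\|_1\le2\|T-P\|_1. \tag{2}
$$

Constants $C,c$ and those in $\lesssim,\asymp$ depend only on $m$ and, for densities, on the smoothness parameters. The *cost* of a procedure is its worst-case running time. Procedures may be randomized and, in lower bounds, non-uniform. The cost of a density estimator includes evaluating it at a point. We ignore rounding errors.

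## 5 Discrete distributions

We observe $n$ independent draws from a probability tensor $P$, and $Y$ denotes the tensor of empirical frequencies. Let $\mathcal T_K$ be the class of probability tensors of rank at most $K$.

### 5.1 The estimators

Let $1\le\ell\le d/2$ be an integer. Consider polynomials in variables $x_{j,a}\in\{-1,1\}$, where $j\in[m]$ and $a\in[d]$. For $e\in[d]^m$, write $x_e=\prod_jx_{j,e_j}$. A *pseudo-expectation* is a linear functional $\tilde{\mathbb E}$ on the functions of degree at most $2m\ell$ such that $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}p^2\ge0$ whenever $\deg p\le m\ell$. Define
$$
\|T\|_{(\ell)}=\max_{\tilde{\mathbb E}}\ \tilde{\mathbb E}\sum_eT(e)x_e .
$$
This is the usual sum-of-squares relaxation of $\|T\|_\square$. It is the value of a semidefinite program of size $d^{O(\ell)}$.

**Algorithm 1** (parameters $K,\ell$).

1. For $j=1,\dots,m-1$, find $A_j$ that minimizes $\|Y-A^{[j]}Y\|_{(\ell)}$ over $\{A:\nu(A)\le K\}$, to within $1/n$.
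2. Return $\widehat P=\mathcal N\big(A_1^{[1]}\cdots A_{m-1}^{[m-1]}Y\big)$.

Step 1 is convex, so the cost is $(nd^\ell)^{O(1)}$ by the ellipsoid method.

The second estimator is spectral and has a better dependence on $K$. Let $m$ be odd and set $p=d^{(m-1)/2}$. Write an observation as $(a,b,c)\in[p]\times[p]\times[d]$, and put $u=(b,c)$. Split the sample into seven equal parts. Let $Y^{(i)}$ be the frequencies in part $i$, and let $W^{(i)}(u)=\sum_aY^{(i)}(a,u)$. Products and quotients involving weights are entrywise.

**Algorithm 2** (parameter $K$).

1. Set $\mu(b,c)=\big(\frac1p+\sum_{c'}W^{(1)}(b,c')\big)\big(\frac1d+\sum_{b'}W^{(1)}(b',c)\big)$ and $\widehat W=\sqrt\mu\,[W^{(2)}/\sqrt\mu]_K$.
2. Set $w=|\widehat W|+\mu+W^{(2)}$ and $h(a)=\frac1p+\sum_uY^{(4)}(a,u)W^{(3)}(u)/w(u)$.
3. Set $M_i(a,u)=Y^{(i)}(a,u)/\sqrt{h(a)w(u)}$ for $i=5,6$. Take orthonormal eigenvectors for the $K$ largest eigenvalues of $G=\frac12(M_5M_6^\top+M_6M_5^\top)$, and multiply them by $\sqrt h$. Call the resulting $p\times K$ matrix $U$, with rows $U_a^\top$.
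4. Starting from $\tilde h=h$, maintain $H=\sum_aU_aU_a^\top/\tilde h(a)$ and $\varphi(a)=H^{-1/2}U_a/\tilde h(a)$. While some $a$ has $\|\varphi(a)\|^2>K\log n$, double $\tilde h(a)$.
5. Form the matrix with rows $b$, columns $(k,c)$ and entries $\sum_a\varphi_k(a)Y^{(7)}(a,b,c)/\sqrt{\mu(b,c)}$. Let $\widehat F$ be its truncation at rank $K$. Return $\mathcal N(\widehat T)$, where
$$\widehat T(a,b,c)=\tilde h(a)\sqrt{\mu(b,c)}\sum_k\varphi_k(a)\widehat F(b,(k,c)).$$

For even $m$, view $P$ as a $p\times p$ matrix with $p=d^{m/2}$. Run step 1 with $d$ replaced by $p$ and $K$ by $K\wedge p$, and return $\mathcal N(\widehat W)$.

### 5.2 Intuition underlying the algorithms

The noise $Y-P$ can have $\ell_1$ norm of order $\sqrt{d^m/n}\wedge1$. Its relaxed norm, however, is at most of order $\sqrt{D_\ell\log d/n}$, however uneven $P$ is. On tensors of bounded rank, the two norms are equivalent. It would therefore suffice to find a low-rank tensor close to $Y$ in the relaxed norm, but that problem is not convex.

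Algorithm 1 searches instead for linear maps that leave $Y$ almost unchanged. Every $K$-dimensional subspace has a projection with $\nu\le K$, so such maps exist. Conversely, any maps with $\nu\le K$ turn a tensor that is small in the relaxed norm into one that is small in $\ell_1$. Programs that reproduce data from itself under constraints of this type appear in separable nonnegative matrix factorization [EMO+12, BRRT12].

Algorithm 2 estimates a column space from an unbiased Gram matrix, as in [MS18], after a rescaling in the spirit of [JO20]. The variance of this Gram matrix depends on the joint law of $(b,c)$, which need not be close to a product. Steps 1 and 2 use the low rank of that law to learn suitable weights. Step 4 is a simple version of Lewis's change of density [Lew78], and makes the last regression bounded.

### 5.3 Results for discrete distributions

In the *noisy $m$-XOR problem* one observes $n$ pairs $(e,y)$, called equations, with $e$ uniform on $[d]^m$ and $y\in\{-1,1\}$. Under the null hypothesis, all these variables are independent and uniform. Under the alternative, a hidden $x\in\{-1,1\}^{md}$ is drawn uniformly. Given $x$, the equations are independent and $\mathbb E[y\mid e,x]=\eta x_e$.

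**Hypothesis H.** *Let $m\ge3$, $\tau\in[0,1)$ and $\gamma>0$. Consider any sequence of problems with $d\to\infty$, $\ell\asymp d^\tau$, $n\le d^{O(1)}$, $\eta\le1/2$ and $n\eta^2\le d^{-\gamma}D_\ell$. For tests of cost $d^{O(\ell)}$, the difference between power and size tends to zero.*

Our polynomial-time lower bounds use only the case $\tau=0$. That case is the usual noisy XOR, or sparse LPN, conjecture. It contains the tensor PCA conjecture as its dense case; see [Fei02, BH26]. The version with $m$ separate blocks of variables follows from the version with one block, by keeping the equations that have one variable in each block.

For all $\tau$, the hypothesis matches the known algorithms and is supported by sum-of-squares and low-degree lower bounds [KMOW17, Mao26, SH26].

**Theorem 1 (Lower bound).** *Assume Hypothesis H. Let $m\ge 3$, $\gamma>0$, $d\to\infty$, $\ell\asymp d^\tau$ with $\tau\in[0,1)$, $n\le d^{O(1)}$ and $K=K(d)\ge2$. Every estimator of cost $d^{O(\ell)}$ satisfies, for all large $d$,*
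$$
\sup_{P\in\mathcal T_K}\mathbb E\|\widehat P-P\|_1\ \ge\ d^{-\gamma}\bigg\{\sqrt{\frac{(K\wedge D_\ell)D_\ell}{n}}\wedge1\bigg\}.
$$
*The bound for $K=2$ also holds over mixtures of $2^{m-1}+1$ product distributions.*

**Theorem 2 (Upper bound for every time budget).** *Let $P$ be any probability tensor, and suppose that at most $\varepsilon n$ observations have been altered arbitrarily. For $K\ge1$ and $1\le\ell\le d/2$, Algorithm 1 satisfies*
$$
\mathbb E\|\widehat P-P\|_1\le CK^{2m-2}\bigg(\sqrt{\frac{D_\ell\log d}{n}}+\inf_Q\|P-Q\|_1+\varepsilon\bigg),
$$
*where the infimum is over all tensors of multilinear rank at most $K$.*

**Theorem 3 (Upper bound in polynomial time).** *Suppose that $m$ is even, or that $m$ is odd and $K\le\sqrt d$. Algorithm 2 has polynomial cost and satisfies*
$$
\sup_{P\in\mathcal T_K}\mathbb E\|\widehat P-P\|_1\le C\sqrt{\frac{(K\wedge d^{m/2})\,d^{m/2}}{n}}\;\log n .
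$$

**Corollary 1.** *In the setting of Theorem 1, the following hold up to factors $d^{o(1)}$.*

*(a) For fixed $K\ge2$, the optimal risk on $\mathcal T_K$ at cost $d^{O(\ell)}$ is $\sqrt{D_\ell/n}\wedge1$.*

*(b) For $K\ge2$ as in Theorem 3, the optimal risk at polynomial cost is $\sqrt{(Kd^{m/2}\wedge d^m)/n}\wedge1$.*

**Remark.** Some complexity hypothesis is unavoidable. If $\mathsf P=\mathsf{NP}$, Algorithm 1 can be run in polynomial time with $\|\cdot\|_\square$ in place of $\|\cdot\|_{(\ell)}$. Its analysis is unchanged, and a union bound over sign vectors gives $\mathbb E\|Y-P\|_\square\lesssim\sqrt{d/n}$.

## 6 Continuous distributions

Fix $\beta,L>0$ and let $k_\beta=\lceil\beta\rceil-1$. Let $\mathcal G_{K,\beta}$ be the class of densities of the form (1) with the following property. There is an unknown box in $[0,1]^m$ outside which $f$ vanishes, and on which the partial derivatives of $f$ of order $k_\beta$ are $(\beta-k_\beta)$-Hölder with constant $L$. For $m=2$ and $\beta\le1$, this contains the class of [CKT24].

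**Algorithm 3** (parameters: an integer $q\ge\beta$, a multiple $d$ of $q$, and $K$).

1. Let $\widehat B$ be the smallest box that contains the first half of the sample. Divide it into a regular grid of $d^m$ cells.
2. Record the cell of each remaining observation. Record $(d+1,\dots,d+1)$ if it lies outside $\widehat B$.
3. Compute $\widehat P$ by Algorithm 1 or Algorithm 2 on $[d+1]^m$, with rank parameter $K+1$.
4. Group the cells into blocks of $q^m$. On each block, let $\widehat f$ be the polynomial of degree less than $q$ in each variable whose integral over each cell $e$ is $\widehat P(e)$. Set $\widehat f=0$ outside $\widehat B$.

As in (2), normalizing the positive part of $\widehat f$ gives a density and at most doubles the error. Define
$$
\psi_{n,\ell}=\big(n\ell^{m/2-1}\big)^{-\frac{\beta}{2\beta+m/2}},\qquad
\psi^*_{n,K}=(K/n)^{\frac{\beta}{2\beta+m/2}}\wedge n^{-\frac{\beta}{2\beta+m}} .
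$$

**Theorem 4.** *Let $q=\lceil\beta\rceil$. For suitable $d$, Algorithm 3 has the following guarantees.*

*(a) For $1\le\ell\le n^{1/(2\beta+1)}$, the version based on Algorithm 1 has cost $n^{O(\ell)}$, and*
$$\sup_{f\in\mathcal G_{K,\beta}}\mathbb E\|\widehat f-f\|_{L_1}\le CK^{2m-2}\,\psi_{n,\ell}\sqrt{\log n}.$$

*(b) Suppose that $m$ is even, or that $K\le n^{1/(4\beta+m+1)}$. The version based on Algorithm 2 has polynomial cost, and*
$$\sup_{f\in\mathcal G_{K,\beta}}\mathbb E\|\widehat f-f\|_{L_1}\le C\psi^*_{n,K}\log n.$$

**Theorem 5.** *Assume Hypothesis H, and let $m\ge3$ and $\gamma>0$.*

*(a) Let $\ell\asymp n^\tau$ with $0\le\tau\le1/(2\beta+1)$. Every estimator of cost $n^{O(\ell)}$ has maximal risk at least $n^{-\gamma}\psi_{n,\ell}$ on $\mathcal G_{2,\beta}$, for all large $n$.*

*(b) Let $K=K(n)\ge2$. Every estimator of polynomial cost has maximal risk at least $n^{-\gamma}\psi^*_{n,K}$ on $\mathcal G_{K,\beta}$, for all large $n$.*

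**Corollary 2.** *Assume Hypothesis H, and fix $m\ge3$, $K\ge2$ and $\tau\ge0$. The optimal risk on $\mathcal G_{K,\beta}$ at cost $n^{O(n^\tau)}$ is $n^{-\alpha+o(1)}$, where*
$$
\alpha=\frac{\beta\,\big(1+\tau(m/2-1)\big)}{2\beta+m/2}\ \wedge\ \frac{\beta}{2\beta+1}.
$$

For $\tau\ge1/(2\beta+1)$, the lower bound in this corollary is the classical one for a univariate density.

## 7 Adaptive density estimation

Fix an integer $q$ and a budget $\ell\le n$. On half of the data, run both versions of Algorithm 3 for all admissible $d\le4qn$, $K\le d^m$ and levels $\ell'\le\ell$. Replace each output by its cell averages on its own grid refined $n$ times in each direction. This gives $n^{O(1)}$ piecewise constant candidates $\widehat f_i$.

Let $s_{ij}=\operatorname{sign}(\widehat f_i-\widehat f_j)$, and let $\mathbb P_n$ be the empirical measure of the other half of the data. Following the minimum distance method [DL01], let $\widehat f^*$ be the candidate that minimizes
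$$
\Delta_i=\max_j\Big|\int s_{ij}\widehat f_i-\mathbb P_ns_{ij}\Big| .
$$

**Theorem 6.** *The estimator $\widehat f^*$ has cost $n^{O(\ell)}$. For all $K$, $L$ and $\beta\le q$, it satisfies the bound of Theorem 4(a) at level $\ell\wedge\lfloor n^{1/(2\beta+1)}\rfloor$, and the bound of Theorem 4(b) under the condition stated there. The constants may also depend on $q$.*

## 8 Conclusion

For fixed rank and under Hypothesis H, these results give the optimal exponent of the generalized multi-view model for every dimension, smoothness and time budget. Among dimensions $m\ge2$, the bivariate case is the only one in which polynomial time suffices for the one-dimensional rate.

The optimal dependence on a growing $K$ remains open for superpolynomial budgets, and for odd $m$ with $K>\sqrt d$. Theorem 5 uses the fact that only $f$ must be smooth. It makes no claim about the smaller model in which every factor has a bounded Hölder constant.

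## 9 Proofs

### 9.1 Upper bounds for discrete distributions

**Lemma 1.** *The map $\|\cdot\|_{(\ell)}$ is a norm, and the following hold.*

1. $\|T\|_\square\le\|T\|_{(\ell)}\le\|T\|_1$.
2. $\|A^{[j]}T\|_{(\ell)}\le\nu(A)\|T\|_{(\ell)}$.
3. $\|A_1^{[1]}\cdots A_{m-1}^{[m-1]}T\|_1\le\nu(A_1)\cdots\nu(A_{m-1})\|T\|_\square$.
4. *If $Q$ has multilinear rank at most $K$, there are matrices $\Pi_j$ with $\nu(\Pi_j)\le K$ and $\Pi_j^{[j]}Q=Q$. Consequently $\|Q\|_1\le K^{m-1}\|Q\|_{(\ell)}$.*

*Proof.* Replacing each variable by plus or minus some variable maps pseudo-expectations to pseudo-expectations. The substitution $x_{1,a}\mapsto-x_{1,a}$ shows that $\|\cdot\|_{(\ell)}$ is symmetric, and it is sublinear by definition. Evaluation at a point of the cube is a pseudo-expectation, and $\tilde{\mathbb E}(1\pm x_e)^2\ge0$ gives $|\tilde{\mathbb E}x_e|\le1$. This proves assertion 1 and shows that we have a norm.

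The set $\{\nu\le1\}$ is the convex hull of the matrices $\delta_av^\top$ with $v\in\{-1,1\}^d$. For such a matrix, the polynomial of $A^{[j]}T$ is obtained from that of $T$ by substituting $v_bx_{j,a}$ for each $x_{j,b}$. This proves assertion 2.

In assertion 3, the fibre of the transformed tensor at $(a_1,\dots,a_{m-1})$ has $\ell_1$ norm at most $\|T\|_\square\prod_j\max_b|(A_j)_{a_jb}|$. Sum over the fibres.

For assertion 4, let $V\subset(\mathbb R^d,\|\cdot\|_1)$ be the span of the fibres in direction $j$. By Auerbach's lemma and the Hahn–Banach theorem, $V$ has a basis $(u_i)$ with $\|u_i\|_1=1$ and biorthogonal vectors $v_i\in[-1,1]^d$. The matrix $\Pi_j=\sum_iu_iv_i^\top$ fixes $V$ and has $\nu(\Pi_j)\le K$. The last inequality follows from assertions 3 and 1. ∎

**Lemma 2.** *Let $Y$ be any tensor, let $A_j$ be as in Algorithm 1, and set $\mathcal A=A_1^{[1]}\cdots A_{m-1}^{[m-1]}$. For every $Q$ of multilinear rank at most $K$,*
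$$
\|\mathcal AY-Q\|_1\le4mK^{2m-2}\big(\|Y-Q\|_{(\ell)}+1/n\big).
$$

*Proof.* Let $\delta=\|Y-Q\|_{(\ell)}$. The matrix $\Pi_j$ is feasible, and $(I-\Pi_j)^{[j]}Y=(I-\Pi_j)^{[j]}(Y-Q)$ has relaxed norm at most $(K+1)\delta$. Hence
$$
\|(I-A_j)^{[j]}Q\|_{(\ell)}\le\|(I-A_j)^{[j]}Y\|_{(\ell)}+(K+1)\delta\le4K\delta+1/n .
$$
Now write
$$
Q-\mathcal AQ=\sum_{j=1}^{m-1}A_1^{[1]}\cdots A_{j-1}^{[j-1]}(I-A_j)^{[j]}Q .
$$
Each term has multilinear rank at most $K$ and relaxed norm at most $K^{m-2}(4K\delta+1/n)$. By Lemma 1(4), its $\ell_1$ norm is at most $K^{2m-3}(4K\delta+1/n)$. Finally, Lemma 1(3) gives $\|\mathcal A(Y-Q)\|_1\le K^{m-1}\delta$. ∎

**Proof of Theorem 2.** Let $Y_0$ be the frequencies of the unaltered sample. By Lemma 1(1),
$$
\|Y-Q\|_{(\ell)}\le\|Y_0-P\|_{(\ell)}+\|P-Q\|_1+2\varepsilon .
$$
Symmetrization and Lemma 5 give $\mathbb E\|Y_0-P\|_{(\ell)}\lesssim\sqrt{D_\ell\log d/n}$. Apply Lemma 2 and (2). ∎

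**Proof of Theorem 3.** Let $m$ be odd and put $\lambda=\log n$. Changing only constants, we let each of the seven parts have $n$ observations. We may assume that
$$
n\ge Kp\sqrt d\,\lambda^2,\qquad \lambda\ge1,
$$
since the loss never exceeds 2. Put
$$
\rho=\sqrt d/K\ge1,\qquad \zeta=p\sqrt d\,\lambda^2/n\le 1 .
$$
Note that $p\rho\lambda^2/n\le1$. We apply Lemma 4, with its notation $v$ and $\Lambda$, at most $Cn^2$ times, each time conditionally on the earlier parts of the sample. We work on the event that all these bounds hold. Its complement contributes $O(1/n)$ to the risk.

*Step 1: the law of $u$.* The matrix $W(b,c)=\sum_aP(a,b,c)$ has rank at most $K$, and so does $W/\sqrt\mu$. By Lemma 4(i), the two factors of $\mu$ dominate the two marginals of $W$ up to a constant. They are at least $1/p$ and $1/d$, respectively. Apply Lemma 4(ii) to $\delta_b\delta_c^\top/\sqrt{\mu(b,c)}$, with $v\lesssim p$ and $\Lambda^2\le pd$. This gives
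$$
\sum_u(\widehat W-W)^2/\mu\lesssim Kp\lambda/n\le1 . \tag{3}
$$
Since $\sum\mu=4$, Cauchy–Schwarz gives $\|\widehat W-W\|_1\lesssim\sqrt{Kp\lambda/n}$. The same computation for a $p\times p$ matrix, assuming only $n\ge (K\wedge p)p\lambda^2$, proves the theorem for even $m$.

*Step 2: the weights.* From (3) and $w\ge|\widehat W|\vee\mu$, we get
$$
w\ge\frac1{pd},\qquad\sum w\lesssim1,\qquad\sum W^2/w\lesssim1 .
$$
Also $\lambda/n\le\rho w$. Lemma 4(i) therefore gives $W\lesssim W^{(2)}+\lambda/n\lesssim\rho w$, and then $W^{(i)}\lesssim\rho w$ for all $i$.

Define $\kappa(a)=\sum_uP(a,u)W(u)/w(u)$, so that $\sum\kappa\lesssim1$. For $i=3,5$, define $\kappa^{(i)}$ in the same way with $W^{(i)}$ in place of $W$. Then $\kappa^{(i)}(a)$ is an average of independent variables in $[0,C\rho]$ with mean $\kappa(a)$. Given the third part, $h(a)-1/p$ is such an average with mean $\kappa^{(3)}(a)$. Since $\rho\lambda/n\le1/p$, Lemma 4(i) gives
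$$
h\asymp\tfrac1p+\kappa\asymp\tfrac1p+\kappa^{(5)},\qquad\sum h\lesssim1 . \tag{4}
$$

*Step 3: the column space.* Let $M(a,u)=P(a,u)/\sqrt{h(a)w(u)}$ and $E_i=M_i-M$. Let the columns of $V$, of which there are at most $K$, be an orthonormal basis of the row space of $M$. We claim that
$$
\|E_5V\|^2+\|E_6V\|^2+\|E_6E_5^\top\|\lesssim\zeta . \tag{5}
$$
For the first two terms, apply Lemma 4(ii) to $\delta_a\delta_u^\top V/\sqrt{h(a)w(u)}$. Since $P(a,u)/(h(a)w(u))\lesssim p\rho$, we have $v\lesssim p\rho K=p\sqrt d$. Also $\Lambda^2\le p^2d$. Both terms are thus $O(\zeta)$.

The third term requires two bounds on $E_5$. First, apply Lemma 4(ii) to column $u$, with $v\le pW(u)/w(u)$ and $\Lambda^2\le p/w(u)$. If $u$ occurs in the fifth part, then $1/n\le W^{(5)}(u)$, and we obtain
$$
\|E_5\delta_u\|^2\lesssim\frac{p\lambda^2}{n}\cdot\frac{W(u)+W^{(5)}(u)}{w(u)}\lesssim1 . \tag{6}
$$
If $u$ does not occur, then $W(u)\lesssim\lambda/n$ and $\|E_5\delta_u\|^2=\|M\delta_u\|^2\le pW(u)^2/w(u)$. So (6) holds in that case too.

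Second, apply Lemma 4(ii) to $\delta_a\delta_u^\top\sqrt{W(u)/h(a)}\,/w(u)$. Its two second-moment matrices are diagonal. Their entries are at most $pd\,\kappa(a)/h(a)\lesssim pd$ and $Cp\rho^2\lesssim pd$, respectively. Also $\Lambda^2\lesssim p^2d\rho$. Hence
$$
\|E_5\operatorname{diag}(W/w)^{1/2}\|^2\lesssim pd\lambda/n . \tag{7}
$$

Given the first five parts, $E_6E_5^\top$ is the centered average of $n$ independent copies of $Z=\delta_a(E_5\delta_u)^\top/\sqrt{h(a)w(u)}$. By (4), (6) and (7),
$$
\|Z\|^2\lesssim p^2d,\qquad
\|\mathbb EZZ^\top\|\lesssim pd\cdot\frac{p\lambda^2}{n}\max_a\frac{\kappa(a)+\kappa^{(5)}(a)}{h(a)}\lesssim\frac{p^2d\lambda^2}{n},\qquad
\|\mathbb EZ^\top Z\|\lesssim p\cdot\frac{pd\lambda}{n}.
$$
Lemma 4(ii) gives $\|E_6E_5^\top\|^2\lesssim p^2d\lambda^3/n^2\le\zeta^2$, which proves (5).

Since $M^\top=VV^\top M^\top$, it follows from (5) that every unit vector $s$ satisfies
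$$
\big|s^\top Gs-\|M^\top s\|^2\big|\le C\sqrt\zeta\,\|M^\top s\|+C\zeta\le\tfrac12\|M^\top s\|^2+C'\zeta .
$$
The kernel of $M^\top$ has codimension at most $K$, so the $(K+1)$-st eigenvalue of $G$ is at most $C'\zeta$. Therefore $\|M^\top s\|^2\lesssim\zeta$ for every unit $s$ orthogonal to the $K$ leading eigenvectors. As $M$ has rank at most $K$, projecting its columns on these eigenvectors changes it by $O(K\zeta)$ in squared Frobenius norm. Undoing the scaling, we obtain $P'$, with columns in the range of $U$, such that
$$
\sum_{a,u}\frac{(P-P')^2}{hw}\lesssim K\zeta . \tag{8}
$$

*Step 4: the change of density.* At all times $\sum_a\tilde h(a)\varphi(a)\varphi(a)^\top=I$, so $t_a:=\tilde h(a)\|\varphi(a)\|^2\le1$. A weight is doubled only when $\tilde h(a)<t_a/(K\lambda)\le1$. Hence $h\le\tilde h\le2ph$, and the loop stops after at most $p\log_2(2p)$ rounds.

Initially $H=I$, and always $H\succeq I/(2p)$. Doubling $\tilde h(a)$ multiplies $\det H$ by $1-t_a/2\le \exp(-t_a/2)$. The values $t_a$ of all rounds therefore sum to at most $2K\log(2p)$. The total added weight is at most $2\log(2p)/\lambda\lesssim1$. At termination,
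$$
\sum\tilde h\lesssim1,\qquad\max_a\|\varphi(a)\|^2\le K\lambda .
$$

*Step 5: the coefficients.* The vectors $\tilde h\varphi_k$ form an orthonormal basis of the range of $U$, for the inner product with weights $1/\tilde h$. Let $P''$ be obtained by projecting the columns of $P$ on this range. By (8), the inequality $\tilde h\ge h$ and Cauchy–Schwarz,
$$
\|P-P''\|_1^2\lesssim\sum\frac{(P-P'')^2}{\tilde hw}\le\sum\frac{(P-P')^2}{hw}\lesssim K\zeta .
$$
Let $F$ be the conditional mean of the matrix formed in step 5. It has rank at most $K$, because $P$ does. The formula for $\widehat T$, with $F$ in place of $\widehat F$, gives $P''$.

Apply Lemma 4(ii) to $\delta_b(\varphi(a)\otimes\delta_c)^\top/\sqrt{\mu(b,c)}$. Compared with Step 1, both parameters grow by a factor of at most $K\lambda$, so $v\lesssim Kp\lambda$ and $\Lambda^2\le Kpd\lambda$. Hence
$$
\|\widehat T-P''\|_1^2\lesssim\sum\frac{(\widehat T-P'')^2}{\tilde h\mu}=\|\widehat F-F\|_F^2\lesssim\frac{K^2p\lambda^2}{n}\le K\zeta .
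$$
Since $K\zeta=Kd^{m/2}\lambda^2/n$, the theorem follows from (2). ∎

### 9.2 Lower bounds for discrete distributions

One reduction serves for both the discrete and the continuous problem. Fix a piecewise polynomial $\omega:[0,1]\to[-1,1]$, not almost everywhere zero, with $\omega(1-t)=-\omega(t)$. For $z\in[0,1)^m$, let $e(z)\in[d]^m$ be its cell in the regular grid. Let $\Psi(z)=\prod_j\omega(dz_j-\lfloor dz_j\rfloor)$.

A *sign product* is a tensor $e\mapsto x_e$ with $x\in\{-1,1\}^{md}$. Let $\mathcal S$ be the set of sums $S$ of $r$ sign products such that $\max|S|\le B:=\sqrt{4mr\log d}$. Define
$$
f_S(z)=1+\tfrac\eta2\,S(e(z))\,\Psi(z).
$$
If $\eta B\le1$, this is a density, and it is a sum of $r+1$ products.

**Lemma 3.** *Assume Hypothesis H. Let $d\to\infty$, $\ell\asymp d^\tau$ with $\tau<1$, $n+1/\eta\le d^{O(1)}$ and $\eta B\to0$. Suppose that $n\eta^2+r\le d^{-\gamma}D_\ell$ for some $\gamma>0$. Then every estimator of cost $d^{O(\ell)}$ based on $n$ observations satisfies*
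$$
\liminf\ \frac1{\eta\sqrt r}\,\sup_{S\in\mathcal S}\mathbb E\|\widehat f-f_S\|_{L_1}>0 .
$$

*Proof.* Suppose that the maximal risk is $o(\eta\sqrt r)$ along a subsequence. We construct a test from $n+n'$ equations, where $n'=\lceil r\log d/\eta^2\rceil$. Eventually $(n+n')\eta^2\le d^{-\gamma/2}D_\ell$, so Hypothesis H applies. Let $T_1$ be the hidden sign product under the alternative. The idea is to hide it among $r-1$ others that we draw ourselves.

*Simulating a sample.* Draw independent uniform sign products $T_2,\dots,T_r$. Process each of the first $n$ equations $(e,y)$ as follows.

1. With probability $1/2$, replace $y$ by a new sign whose mean is $\eta\sum_{k\ge2}T_k(e)$, clipped to $[-1,1]$.
2. Draw $z$ uniformly in cell $e$. With probability $(1-y\Psi(z))/2$, reflect its first coordinate about the middle of the cell.

The reflection changes the sign of $\Psi$, so the resulting point has density $1+y\Psi$ relative to the uniform law on the cell.

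Let $S=\sum_{k\le r}T_k$ and $\mathcal E=\{S\in\mathcal S\}$. Hoeffding's inequality gives $\mathbb P(\mathcal E^c)\le2d^{-m}$. On $\mathcal E$, no clipping occurs for large $d$. Thus, under the alternative and given $T_1,\dots,T_r$ in $\mathcal E$, the simulated points are independent with density $f_S$.

*Correlation with the hidden product.* Compute $\widehat f$ from these points, and set
$$
g=\Psi\cdot\operatorname{sign}(\widehat f-1),\qquad\alpha_k=\int g(z)\,T_k(e(z))\,dz .
$$
The inequality $\operatorname{sign}(a)\,b\ge|b|-2|a-b|$ gives
$$
\sum_k\alpha_k\ge\int|S(e(z))\Psi(z)|\,dz-\frac4\eta\|\widehat f-f_S\|_{L_1}.
$$
Each $S(e)$ is a sum of $r$ independent signs, so $\mathbb E[|S(e)|\mathbf 1_{\mathcal E}]\ge\sqrt{r/3}-\sqrt{r\,\mathbb P(\mathcal E^c)}$. Hence $\mathbb E\sum_k\alpha_k\mathbf 1_{\mathcal E}\ge c\sqrt r$ eventually, where $c>0$ depends only on $m$ and $\omega$.

Since $|g|\le1$, the sum $\sum_k\alpha_k^2$ is at most the operator norm of the Gram matrix of the functions $T_k(e(\cdot))$. This matrix has unit diagonal, and its other entries have second moment $d^{-m}$. Therefore $\mathbb E\sum_k\alpha_k^2\le1+rd^{-m/2}\le2$.

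On $\mathcal E$, the law of the simulated sample depends on $T_1,\dots,T_r$ only through $S$. The variables $\alpha_k\mathbf 1_{\mathcal E}$ are therefore identically distributed, and
$$
\mathbb E[\alpha_1\mathbf 1_{\mathcal E}]\ge c/\sqrt r,\qquad\mathbb E[\alpha_1^2\mathbf 1_{\mathcal E}]\le2/r .
$$
By Cauchy–Schwarz, $\alpha_1>c/(2\sqrt r)$ with probability at least $c^2/8$.

*The test.* For each of the remaining $n'$ equations $(e,y)$, draw $z$ uniformly in cell $e$ and compute $y\,g(z)$. Reject the null hypothesis if the average exceeds $c\eta/(4\sqrt r)$. The conditional mean of this average is $0$ under the null and $\eta\alpha_1$ under the alternative. Its conditional variance is at most $1/n'=o(\eta^2/r)$. So the size tends to zero, while the power is at least $c^2/8-o(1)$. The cost is $d^{O(\ell)}$, which contradicts Hypothesis H. ∎

**Proof of Theorem 1.** Use Lemma 3 with grid size $\lfloor d/2\rfloor$ and $\omega(t)=\operatorname{sign}(1-2t)$. Each $f_S$ is constant on the cells of the grid of size $2\lfloor d/2\rfloor$. Estimating it is therefore the same as estimating a probability tensor of rank at most $r+1$. For a small $\gamma'>0$, take
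$$
r=(K-1)\wedge\lfloor d^{-\gamma'}D_\ell\rfloor,\qquad\eta=d^{-\gamma'}\big(\sqrt{D_\ell/n}\wedge r^{-1/2}\big).
$$
The assumptions of Lemma 3 hold, and
$$
\eta\sqrt r\gtrsim d^{-3\gamma'/2}\Big\{\sqrt{(K\wedge D_\ell)D_\ell/n}\wedge1\Big\}.
$$
Choose $\gamma'<(\gamma\wedge1)/2$.

For $r=1$, we have $f_S=(1-\frac\eta2)+\frac\eta2(1+\prod_j\chi_j)$, where each $\chi_j$ is a balanced sign function of $z_j$. The density $1+\prod_j\chi_j$ is a mixture of $2^{m-1}$ product densities, one for each choice of the values of the $\chi_j$ with product $1$. This proves the last claim. ∎

### 9.3 Upper bounds for continuous distributions

**Proof of Theorem 4.** A new observation falls outside $\widehat B$ only if one of its coordinates is extreme among $\lfloor n/2\rfloor+1$ points. Hence $\mathbb E\int_{\widehat B^c}f\le4m/n$.

Condition on $\widehat B$. It lies in the box on which $f$ is smooth. By (1), the integrals of $f$ over the cells form a tensor of rank at most $K$. With the extra symbol, the recorded observations have a law $P\in\mathcal T_{K+1}$.

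Let $\mathcal R$ be the linear map in step 4. It is well defined: in one variable it amounts to interpolating the primitive at $q+1$ points, and in $m$ variables it is the tensor product of these maps. Rescaling each block to the unit cube shows that $\|\mathcal RT\|_{L_1}\le C\|T\|_1$.

On each block, $\mathcal R$ recovers the Taylor polynomial of $f$ of degree $k_\beta<q$ from its cell integrals. This polynomial is within $Cd^{-\beta}$ of $f$ on the block. Thus $\|\mathcal RP-f\|_{L_1(\widehat B)}\le Cd^{-\beta}$, and
$$
\mathbb E\|\widehat f-f\|_{L_1}\lesssim n^{-1}+d^{-\beta}+\mathbb E\|\widehat P-P\|_1 .
$$

For (a), take $d=4q\lceil\psi_{n,\ell}^{-1/\beta}\rceil$. The condition on $\ell$ gives $\ell\le d/2$. Also $\sqrt{D_\ell/n}\lesssim\psi_{n,\ell}$. Apply Theorem 2.

For (b), take $d=4q\lceil(\psi^*_{n,K})^{-1/\beta}\rceil$. Then $(K\wedge d^{m/2})d^{m/2}/n\lesssim(\psi^*_{n,K})^2$. If $K\le n^{1/(4\beta+m+1)}$, then $d\ge4K^2\ge(K+1)^2$. Apply Theorem 3. ∎

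### 9.4 Lower bounds for continuous distributions

**Proof of Theorem 5.** Take $\omega(t)=(t(1-t))^{\lceil\beta\rceil+1}(1-2t)$. In case (a), let $r=1$. In case (b), let $\ell=1$ and $r=(K-1)\wedge\lfloor n^{m/(4\beta+2m)}\rfloor$. For a small $\gamma'>0$, set
$$
d=\Big\lceil n^{\gamma'}\big(n\ell^{m/2-1}/r\big)^{\frac1{2\beta+m/2}}\Big\rceil,\qquad\eta=\frac{d^{-\beta}}{\sqrt r\,\log d}.
$$
The function $f_S-1$ has continuous derivatives of each order $j\le\lceil\beta\rceil$, bounded by $C\eta Bd^j$. Its Hölder constant is therefore at most $C\eta Bd^\beta\to0$. So $f_S\in\mathcal G_{r+1,\beta}$ for large $n$.

The choice of $d$ gives $n\eta^2\le n^{-\gamma'}D_\ell$. In case (a), the condition $\tau\le1/(2\beta+1)$ gives $\ell\asymp d^{\tau'}$ with $\tau'<1$, and $r=1\le D_\ell/d$ eventually. In case (b), we have $d\ge n^{\gamma'+1/(2\beta+m)}$, so $r\le n^{-\gamma'}D_1$. In both cases $n$ and $d$ are polynomially related, and Lemma 3 applies.

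The maximal risk is thus at least a constant times $d^{-\beta}/\log d$. This is of order $n^{-\beta\gamma'}/\log n$ times the claimed rate. Choose $\gamma'<\gamma/\beta$. ∎

### 9.5 Upper bound for the adaptive estimator

**Proof of Theorem 6.** The proof of Theorem 4 is valid for any $q\ge\beta$. The parameters chosen there are among the candidates, since no tensor on $[d]^m$ has rank above $d^m$. By equivalence of norms on polynomials of bounded degree, averaging on the refined grid changes a candidate by at most $C/n$ in $L_1$. The integrals in $\Delta_i$ are sums of $n^{O(1)}$ terms.

Let $Z=\max_{i,j}|\int s_{ij}f-\mathbb P_ns_{ij}|$. Hoeffding's inequality gives $\mathbb EZ\lesssim\sqrt{\log n/n}$. If $i^*$ is the selected index, then for every $i$,
$$
\|\widehat f_{i^*}-\widehat f_i\|_{L_1}\le\Delta_{i^*}+\Delta_i\le2\Delta_i\le2\|\widehat f_i-f\|_{L_1}+2Z .
$$
Hence $\|\widehat f^*-f\|_{L_1}\le3\min_i\|\widehat f_i-f\|_{L_1}+2Z$. The expectation of the last term is dominated by each of the claimed bounds. ∎

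## 10 Auxiliary results

**Lemma 4.** *Let $\bar Z$ be the average of $n$ independent copies of $Z$, and let $\lambda=\log n$. Each of the following holds with probability at least $1-n^{-10}$.*

*(i) If $0\le Z\le\Lambda$, then $\bar Z+\Lambda\lambda/n\asymp\mathbb EZ+\Lambda\lambda/n$.*

*(ii) Let $Z$ be a matrix with at most $n^2$ rows and columns. If $\|Z\|\le\Lambda$ and $\|\mathbb EZZ^\top\|\vee\|\mathbb EZ^\top Z\|\le v$, then*
$$\|\bar Z-\mathbb EZ\|^2\lesssim v\lambda/n+\Lambda^2\lambda^2/n^2.$$
*If moreover $\mathbb EZ$ has rank at most $K$, then $\|[\bar Z]_K-\mathbb EZ\|_F^2\le8K\|\bar Z-\mathbb EZ\|^2$.*

*Proof.* The probabilistic statements are the scalar and matrix Bernstein inequalities [Tro12, Theorem 1.6]. For the last one, $[\bar Z]_K-\mathbb EZ$ has rank at most $2K$ and operator norm at most $2\|\bar Z-\mathbb EZ\|$. ∎

The next lemma is a refutation bound for XOR formulas with arbitrary clauses and random signs. Its method is borrowed. The matrices indexed by subsets come from [WEM19], the grouping from [GKM22], and the deletion of arcs and the diagonal reweighting from [HKM23]. We give a full proof because we need the exact dependence on $n$, including for odd $m$.

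**Lemma 5.** *Let $1\le\ell\le d/2$, let $e^1,\dots,e^n\in[d]^m$ be fixed, and let $\xi_i$ be independent uniform signs. Then*
$$
\mathbb E\Big\|\sum_i\xi_i\delta_{e^i}\Big\|_{(\ell)}\le C\sqrt{nD_\ell\log d}.
$$

*Proof.* Write $y=d/\ell\ge2$ and $D=D_\ell=\ell y^{m/2}$. The norm is at most $n$, so we may assume $n\ge D$. For $t\in[m]$, set
$$
N_t=\ell y^{t\wedge(m/2)},\qquad n_t=\lceil n/N_t\rceil\le2n/N_t .
$$

*Step 1: grouping.* For $t=m,m-1,\dots,1$ in turn, repeat the following as long as possible. Find a set $J\subset[m]$ of size $t$ and $n_t$ unassigned indices $i$ whose points $e^i$ agree on $J$. Make these indices a group of type $J$. At the end, sort the remaining indices by their first coordinate into at most $d=N_1$ further groups of type $\{1\}$.

For $|J|=t$, there are at most $2N_t$ groups of type $J$. Within such a group,
$$
\text{for every }I_0\subset[m]\setminus J,\text{ at most }n_{t+|I_0|}\text{ members have given values on }I_0. \tag{9}
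$$
For empty $I_0$, this is the bound on the group size. For nonempty $I_0$, it holds because stage $t+|I_0|$ was finished before the group was formed.

By the triangle inequality, it suffices to treat the sum $T_J$ over the groups of one type $J$. Let $R=[m]\setminus J$, $k=m-t$ and $x^i=\prod_{j\in R}x_{j,e^i_j}$. Apply Cauchy–Schwarz over the groups $g$, and then for $\tilde{\mathbb E}$ within each group. This gives
$$
\|T_J\|_{(\ell)}^2\le2N_t\Big(n+\max_{\tilde{\mathbb E}}\tilde{\mathbb E}\Phi\Big),\qquad
\Phi=\sum_g\sum_{i\ne i'\in g}\xi_i\xi_{i'}x^ix^{i'} . \tag{10}
$$

*Step 2: a graph.* Let $\mathcal V$ be the set of tuples $S=(S_j)_{j\in R}$ of $\ell$-element subsets of $[d]$, and put $x_S=\prod_j\prod_{a\in S_j}x_{j,a}$. Split $R$ into sets $I$ and $I'$ of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.

Take an ordered pair $(i,i')$ of distinct members of a group. For every choice of $(\ell-1)$-element sets $U_j\subset[d]\setminus\{e^i_j,e^{i'}_j\}$, draw an arc labelled $(i,i')$ from $S$ to $S'$, where
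$$
(S_j,S'_j)=\begin{cases}(U_j\cup\{e^i_j\},\ U_j\cup\{e^{i'}_j\}),&j\in I,\\ (U_j\cup\{e^{i'}_j\},\ U_j\cup\{e^i_j\}),&j\in I'.\end{cases}
$$
Loops are allowed. Each such arc satisfies $x_Sx_{S'}=x^ix^{i'}$, and its reversal has label $(i',i)$. The label and the tail determine the arc. The number of arcs with a given label lies between $(2y)^{-k}|\mathcal V|$ and $y^{-k}|\mathcal V|$.

Call an index $i$ *active at $S$* if $e^i_j\in S_j$ for all $j\in I$, or for all $j\in I'$. Both indices in the label of an arc are active at its tail.

Choose an arc with a given label uniformly at random. The sets $U_j$ are independent, and each contains a given point with probability at most $1/y$. By (9), the expected number of members of the group that are active at the tail through $I$ is at most
$$
\sum_{I_0\subset I}n_{t+|I_0|}\,y^{-|I\setminus I_0|}\le2^{m+1}n/D .
$$
Here we used $t+|I|\ge m/2$. The same bound holds for $I'$, and at the head of the arc.

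Let $\theta=2^{m+4}n/D$. Keep an arc only if at most $\theta$ members of its group are active at each of its two ends. By Markov's inequality, at least half of the arcs of each label are kept.

*Step 3: a matrix.* Let $B_{ii'}$ be the adjacency matrix of the kept arcs with label $(i,i')$. Let $c_{ii'}$ be $|\mathcal V|$ divided by their number, so that $c_{ii'}\le\bar c:=2(2y)^k$. The matrices
$$
M_g=\sum_{i\ne i'\in g}\xi_i\xi_{i'}c_{ii'}B_{ii'}
$$
are independent, symmetric and centered. Moreover $\Phi=|\mathcal V|^{-1}\sum_g\sum_{S,S'}M_g(S,S')x_Sx_{S'}$.

Let $v_g(S)$ be the number of kept arcs of group $g$ with tail $S$. The average of $\sum_gv_g(S)$ over $S$ is at most $\bar v:=nn_ty^{-k}$. Let $\Gamma$ be the diagonal matrix with entries $1+\sum_gv_g(S)/\bar v$, and set $X_g=\Gamma^{-1/2}M_g\Gamma^{-1/2}$. The matrix $(\tilde{\mathbb E}x_Sx_{S'})$ is positive semidefinite with unit diagonal, and $\operatorname{tr}\Gamma\le2|\mathcal V|$. Hence
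$$
\max_{\tilde{\mathbb E}}\tilde{\mathbb E}\Phi\le2\,\lambda_{\max}\Big(\sum_gX_g\Big)_+ . \tag{11}
$$

*Step 4: moments.* Let $s\ge2$. The matrix $\Gamma^{1/2}(\mathbb EX_g^s)\Gamma^{1/2}$ is symmetric with nonnegative entries. Since the diagonal entries of $\Gamma$ are at least $1$, its row sum at $S$ is at most $\bar c^{\,s}$ times the number of walks of $s$ kept arcs of $g$, starting at $S$, in which every index occurs an even number of times.

In such a walk, the $2s$ index positions can be paired so that paired positions carry equal indices. There are at most $2^ss!$ pairings. Fix one of them. The first arc can be chosen in $v_g(S)$ ways, and it opens two pairs because its indices are distinct. Each of the other $s-2$ pairs is opened by an index that is active at the current vertex, which leaves at most $\theta$ choices. All other positions are forced. The row sum is therefore at most $s!\,(2\bar c)^s\theta^{s-2}v_g(S)$.

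A symmetric nonnegative matrix is dominated, in the semidefinite order, by the diagonal matrix of its row sums. Thus
$$
\mathbb EX_g^s\preceq\frac{s!}2(2\bar c\theta)^{s-2}\,\Sigma_g,\qquad
\Sigma_g=8\bar c^{\,2}\operatorname{diag}(v_g)\Gamma^{-1},\qquad
\Big\|\sum_g\Sigma_g\Big\|\le8\bar c^{\,2}\bar v .
$$
Under these conditions, the subexponential matrix Bernstein inequality [Tro12, Theorem 6.2] states that
$$
\mathbb P\Big(\lambda_{\max}\Big(\sum_gX_g\Big)\ge u\Big)\le|\mathcal V|\exp\Big(-\frac{u^2/2}{8\bar c^{\,2}\bar v+2\bar c\theta u}\Big).
$$
Integrate this bound, using $\log(2|\mathcal V|)\lesssim\ell\log d$, and insert the result in (10) and (11). We obtain
$$
\mathbb E\|T_J\|_{(\ell)}^2\lesssim nN_t+n\sqrt{\ell N_ty^k\log d}+\frac nD\,\ell N_ty^k\log d .
$$
Since $N_t\le D$ and $\ell N_ty^k\le\ell^2y^m=D^2$, the right-hand side is $O(nD\log d)$. ∎
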